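\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{conj}[subsection]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\QQ}{{\mathcal Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\mdr}{mdr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Freeness in families of line arrangements]
{From Thurston rigidity to freeness in families of line arrangements}
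\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The minimal degree of a Jacobian syzygy can jump in a family of line arrangements with constant intersection lattice. Whether freeness can jump is an open case of Terao's Conjecture. We show that a syzygy of low degree which survives to order $k$ in a family survives to order $2k$ on every line avoiding its zeros. Together with Thurston's contraction argument, this shows that a complex arrangement with exponents $d_1\leq d_2$ stays free under all lattice preserving deformations if one of its lines has at most $d_2-d_1+4$ intersection points. In any characteristic, the non-free locus in a generically free family over a regular base has codimension at most two. For equal exponents and a normal base it supports a divisor $T$, and the determinant of every Ziegler restriction has divisor $2T$.
\end{abstract}

\maketitle

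\section{Introduction}

Let $K$ be a field, let $S=K[x,y,z]$, and let $\A$ be an arrangement of $d$ lines $L_j:\ell_j=0$ in $\PP^2$, not all through one point. Consider the graded modules
$$D(\A)=\{\theta\in S^3 : \ell_j(\theta)\in(\ell_j) \text{ for all } j\},\qquad D_0(\A)=D(\A)/S\cdot(x,y,z).$$
Over $\C$, the second is the module of Jacobian syzygies of $\prod\ell_j$, and we call its elements syzygies in general. Let $\mdr(\A)$ be the least degree of a nonzero syzygy, and let $E_\A$ be the rank two vector bundle associated with $D_0(\A)$. The arrangement is {\it free} with {\it exponents} $d_1\leq d_2$ if $E_\A\cong\OO(-d_1)\oplus\OO(-d_2)$. In that case $d_1+d_2=d-1$.

Terao's Conjecture says that freeness depends only on the intersection lattice. It holds for at most 14 lines in any characteristic \cite{BK}, and for at most 20 complex lines \cite{AS}. S. Tsujie has disproved it over $\mathbb F_{121}$, by reducing one arrangement modulo two different primes of a cubic field \cite{Ts}.

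The complex arrangements with a given labelled lattice form an affine variety, the {\it realization space}. S. Yuzvinsky showed that the free ones form an open subset \cite{Y}. Terao's Conjecture predicts that this subset is also closed.

\begin{conj}\label{conj1}
Freeness is constant on each connected component of the realization space of a complex line arrangement.
\end{conj}

The analogous statement for $\mdr$ is false. For Ziegler's hexagonal arrangements, A. Dimca and G. Sticlaru proved that $\mdr$ drops from 6 to 5 when the six triple points lie on a conic \cite{DS}. Conjecture 1.2 of that paper asserts that $\mdr$ is combinatorial when it is less than $d/2$. This was disproved in \cite{DP}, and by \cite{AAS} even the generic splitting type of $E_\A$ can jump in a connected family. Conjecture \ref{conj1} therefore needs a different approach.

We do not settle Conjecture \ref{conj1} in general. We prove a new case of it, for any number of lines, and we find restrictions that any counterexample must satisfy. For $L\in\A$, let $n_L$ be the number of intersection points of $\A$ on $L$. Our first main result is the following.

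\begin{thm}\label{thmA}
Let $\A$ be a free complex line arrangement with exponents $d_1\leq d_2$. Assume that some line $L\in\A$ satisfies
$$n_L\leq d_2-d_1+4.$$
Then every arrangement in the connected component of $\A$ in its realization space is free.
\end{thm}

To explain the bound, we recall the {\it Ziegler restriction} \cite{Z1}. Take $L:z=0$. Let the intersection points on $L$ be given by linear forms $u_i(x,y)$, and let $m_i+1$ be their multiplicities, so that $\sum m_i=d-1$. We call a pair $(g,h)$ of binary forms of the same degree {\it admissible} if
\begin{equation}\label{adm}
u_i^{m_i}\ \text{ divides }\ u_i(g,h)\quad\text{for } i=1,\dots,n_L.
\end{equation}
By M. Yoshinaga's criterion \cite{Yo}, an arrangement with the lattice of $\A$ is free exactly when it has no nonzero admissible pair of degree $d_1-1$. When $n_L\leq d_2-d_1+3$, the position of the points on $L$ does not affect this condition, by a bound of T. Abe \cite{A}. The new case of Theorem \ref{thmA} is $n_L=d_2-d_1+4$. It is the first case in which the position matters, and it includes Ziegler's example of a multiarrangement with non-combinatorial exponents, see Section 3.

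The other results hold in any characteristic, including mixed characteristic.

\begin{definition}
A {\it family} over a Noetherian domain $R$ consists of linear forms $\ell_1,\dots,\ell_d\in R[x,y,z]$ such that the determinant of any three is zero or a unit, and whose fibres are arrangements of $d$ distinct, non-concurrent lines. All fibres then have the same lattice. We write $\E$ for the sheaf on $\PP^2_R$ associated with the corresponding module $D_0$.
\end{definition}

The proof of Theorem \ref{thmA} rests on the following doubling property.

\begin{thm}\label{thmB}
Consider a family over a discrete valuation ring $R$ with uniformizer $t$. Assume that its special fibre $\B$ has $r=\mdr(\B)<(d-1)/2$. Let $\theta$ be a nonzero section of $E_\B(r)$, with zero scheme $Z$. Let $M\subset\PP^2_R$ be a line disjoint from $Z$. If $\theta$ lifts to a section $\theta_k$ of $\E(r)$ modulo $t^k$, then $\theta_k|_M$ lifts to a section of $\E(r)|_M$ modulo $t^{2k}$.
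\end{thm}

For equal exponents we can say more. If $d=2e+1$, then \eqref{adm} in degree $e-1$ is a system of $2e$ linear equations in $2e$ unknowns: the first $m_i$ Taylor coefficients of $u_i(g,h)$ at the $i$-th point must vanish. Its determinant $\Delta_L\in R$ is well defined up to a unit. Determinants of this kind were studied by M. Wakefield and S. Yuzvinsky \cite{WY}. Our second main result says that $\Delta_L$ has no zero of odd order as long as the lattice stays constant.

\begin{thm}\label{thmC}
Consider a family over a discrete valuation ring whose generic fibre is free with exponents $(e,e)$ and whose special fibre has $\mdr=e-a$. Then $\ord\Delta_L$ is independent of $L$, is even, and is at least $2a$.

Consequently, for a family over a normal domain with such a generic fibre, there is an effective Weil divisor $T$, whose support is the non-free locus, with
$${\rm div}(\Delta_L)=2T\quad\text{for every line $L$ of the family.}$$
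\end{thm}

For general exponents, the pairs of degree $d_1-1$ are subject to $d_2-d_1$ more equations than they have coefficients. One might thus expect the non-free locus to have codimension $d_2-d_1+1$. In fact there is an absolute bound.

\begin{thm}\label{thmD}
Consider a family over $R$ with a free fibre of exponents $d_1\leq d_2$. Let $Y$ be an irreducible component of the non-free locus in $\Spec R$.
\begin{enumerate}
\item[(i)] If $d_1=d_2$, then $Y$ has codimension one.
\item[(ii)] If $R$ is regular, then $Y$ has codimension at most two.
\end{enumerate}
\end{thm}

\begin{cor}\label{corE}
Consider a family over a domain $R$ of characteristic zero, and a prime number $p$. Assume that the fibres at the minimal primes of $pR$ are free with exponents $(e,e)$. If some fibre of characteristic $p$ is not free, then the lattice of the family is a counterexample to Terao's Conjecture over $\C$. In particular, this cannot happen for $d\leq 20$.
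\end{cor}

The proofs are given in Section 2. For Theorem \ref{thmA} the idea is as follows. A non-free limit of free arrangements produces a rational self-map of $L$ all of whose critical points are fixed. Let $k$ be the order at which the points on $L$ start to move. Below this order the lines only undergo parallel translations, and we show that these preserve the extra syzygy. Theorem \ref{thmB} then gives a nontrivial infinitesimal deformation of the rational map, which Thurston's argument excludes. Sections 3 and 4 examine two examples of Ziegler in the light of these results.

\section{Proof of the main results}

We start with two lemmas. Over a field they are well known, see \cite{Z1,Yo,FV}. We include proofs because we need the first one over non-reduced rings.

\begin{lem}\label{lem1}
For any family, $\E$ is locally free of rank two, and its formation commutes with arbitrary base change. For a line $L:z=0$ of the family there is an exact sequence
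\begin{equation}\label{zieg}
0\to\E|_L\to\OO_L^2\to\bigoplus_i\OO_L/(u_i^{m_i})\to0,
\end{equation}
where $(g,h)$ is sent to the classes of the $u_i(g,h)$.
\end{lem}

\proof
Up to units, the other lines have equations $u_{i(j)}+c_jz$. Two distinct forms $u_i$ are a basis of the linear forms in $x,y$. If $j\neq j'$ and $i(j)=i(j')$, then $c_j-c_{j'}$ is a unit. Each class in $D_0$ has a unique representative $(g,h,0)$. Hence $\E$ is the subsheaf of $\OO^2$ where $u_{i(j)}(g,h)$ vanishes on $L_j$ for all $L_j\neq L$.

Near the $i$-th point of $L$ we may take $u_i=x$. Then $\E$ has the basis
$$\Big(\prod_{i(j)=i}(x+c_jz),\,0\Big),\quad(0,1).$$
Near a point outside $L$ lying on some of the lines, set $z=1$. After an affine change of coordinates over $R$, these lines are $x=0$ and $y=a_jx$, where the differences of the $a_j$ are units. Subtracting a multiple of $(x,y)$ from a section makes its first entry zero. So $\E$ has the basis
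$$(x,y),\quad\Big(0,\,\prod(y-a_jx)\Big).$$
Elsewhere $\E=\OO^2$. These descriptions hold over every $R$-algebra, and the first one gives \eqref{zieg}.
\endproof

Thus the sections of $\E(j)|_L$ are the admissible pairs of degree $j$. The Chern classes of $\E$ are the same on all fibres, and $c_1=1-d$. The free locus is open. Indeed, a split bundle on $\PP^2$ has no $H^1$ in any twist, so its two generators lift to a neighbourhood by cohomology and base change \cite[III.12.11]{H}.

\begin{lem}\label{lem2}
Let $E$ be a rank two bundle on $\PP^2_K$ with $c_1=-d_1-d_2$ and $c_2=d_1d_2$, where $d_1\leq d_2$. Let $r$ be minimal with $H^0(E(r))\neq0$. Set $a=d_1-r$ and $\delta=d_1+d_2-2r$. Then $a\geq0$, and a nonzero section of $E(r)$ gives an exact sequence
\begin{equation}\label{kos}
0\to\OO\to E(r)\to\I_Z(-\delta)\to0,\qquad\deg Z=a(a+d_2-d_1).
\end{equation}
The bundle $E$ splits if and only if $a=0$. For a line $M$ with $s=\deg(Z\cap M)$ one has
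\begin{equation}\label{split}
E|_M\cong\OO_M(-d_1+a+s)\oplus\OO_M(-d_2-a-s).
\end{equation}
In particular, $E$ splits if and only if $H^0(E(d_1-1)|_M)=0$.
\end{lem}

\proof
Let $j=\lfloor(d_1+d_2)/2\rfloor$. Riemann--Roch gives $\chi(E(j))>0$, and Serre duality gives
$$h^2(E(j))=h^0(E(d_1+d_2-3-j))\leq h^0(E(j)).$$
Hence $r\leq j$. By minimality, a nonzero section of $E(r)$ has a finite zero scheme $Z$, of degree $c_2(E(r))=(d_1-r)(d_2-r)$. This degree is nonnegative, so $r\leq d_1$, and we get \eqref{kos}.

If $a=0$, then $Z$ is empty and \eqref{kos} splits. Conversely, a split bundle with these Chern classes has $r=d_1$. Finally, $E(r)|_M$ is an extension of $\OO_M(-\delta-s)$ by $\OO_M(s)$, which splits because $\delta\geq0$.
\endproof

\subsection{Proof of Theorem \ref{thmB}}

Set $\delta=d-1-2r$, and let a subscript $k$ denote reduction modulo $t^k$. The exact sequence
$$0\to\E_k(r)\xrightarrow{\,t^k\,}\E_{2k}(r)\to\E_k(r)\to0$$
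sends $\theta_k$ to a class $\beta\in H^1(\E_k(r))$. The sequence stays exact on $M$, and $\beta|_M$ is the obstruction to lifting $\theta_k|_M$. Exterior product with $\theta_k$ gives a commutative diagram
$$\begin{array}{ccc}
H^1(\PP^2_R,\E_k(r))&\longrightarrow&H^1(\PP^2_R,\OO_k(-\delta))\\
\downarrow&&\downarrow\\
H^1(M,\E_k(r))&\longrightarrow&H^1(M,\OO_k(-\delta)).
\end{array}$$
The upper right group is zero. Since $\theta_k$ has no zero on $M$, the sequence
$$0\to\OO_k\to\E_k(r)\to\OO_k(-\delta)\to0$$
is exact on $M$. As $H^1(M,\OO_k)=0$, the lower arrow is injective. Therefore $\beta|_M=0$. \qed

\subsection{Proof of Theorem \ref{thmA}}

We need the infinitesimal form of Thurston's rigidity theorem for maps whose critical points are fixed. The argument with quadratic differentials is Thurston's, see \cite{DH}. We give it in the form used below. Let $\xi$ be an affine coordinate on $\PP^1$.

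\begin{lem}\label{lem3}
Let $F$ be a complex rational map of degree at least two. Let $P=\{p_1,\dots,p_n\}\subset\C$, with $n\geq4$, be a set of fixed points of $F$ containing all its critical points. Let $m_i$ be the local degree of $F$ at $p_i$. Suppose that $F+\epsilon\dot F$ is a deformation of $F$ over $\C[\epsilon]/(\epsilon^2)$ such that, near each $p_i$,
$$(\xi-p_i-\epsilon\dot p_i)^{m_i}\quad\text{divides}\quad F+\epsilon\dot F-p_i-\epsilon\dot p_i.$$
If $\dot p_1=\dot p_2=\dot p_3=0$, then $\dot p_i=0$ for all $i$.
\end{lem}

\proof
The hypothesis gives $\dot F=\dot p_i-\dot p_iF'+O((\xi-p_i)^{m_i})$. The vector field $w=(\dot F/F')\partial_\xi$ is holomorphic on $\PP^1\setminus P$, and near $p_i$ it has the form
$$w=\big(\dot p_i/F'-\dot p_i+O(\xi-p_i)\big)\partial_\xi.$$

Let $\QQ$ be the space of quadratic differentials $q=\phi\,d\xi^2$ on $\PP^1$ with at most simple poles, all in $P$. Equivalently, $q$ is holomorphic off $P$ and $\int|q|<\infty$. The push-forward $F_*q$ has coefficient
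$$F_*\phi(\eta)=\sum_{F(\xi)=\eta}\phi(\xi)/F'(\xi)^2.$$
It is holomorphic off $P$ and satisfies $\int|F_*q|\leq\int|q|$. So $F_*$ is an endomorphism of $\QQ$.

The form $F_*\phi\,d\eta$ is the trace of $(\phi/F')\,d\xi$. The preimages of $p_i$ other than $p_i$ lie outside $P$, so $\Res_{p_i}F_*\phi=\Res_{p_i}(\phi/F')$. The residue theorem for the 1-form $wq$ now gives
\begin{equation}\label{res}
\sum_i\dot p_i\Res_{p_i}(F_*\phi-\phi)=0\qquad\text{for all }q\in\QQ.
\end{equation}

We claim that $F_*-1$ is injective on $\QQ$. Suppose that $F_*q=q\neq0$. Then equality holds in $\int|F_*q|\leq\int|q|$, so at a general point all summands of $F_*\phi$ have the same argument. The rational function $q/F^*q$ is therefore real valued, hence a nonzero constant. Let $p$ be a pole of $q$, which exists since the divisor of $q$ has degree $-4$. At a preimage of $p$ of local degree $m$, the differential $F^*q$ has order $m-2$. Applied to $p$ itself, this shows that $p$ is not critical. So $p$ has a second preimage $p'$. This point is not fixed, so it is not in $P$ and is not critical. Then $F^*q$, and hence $q$, has a pole at $p'\notin P$, a contradiction.

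Thus $F_*-1$ is bijective, and \eqref{res} gives $\sum\dot p_i\Res_{p_i}\phi=0$ for all $q\in\QQ$. For $i\geq4$, the choice
$$\phi=\frac1{(\xi-p_1)(\xi-p_2)(\xi-p_3)(\xi-p_i)}$$
yields $\dot p_i=0$.
\endproof

We now prove Theorem \ref{thmA}. The free locus is open, so it is enough to show that it is closed. If it is not, there is a family over $R=\C[[t]]$ with the lattice of $\A$, with free generic fibre and with non-free special fibre $\B$. The generic exponents are $(d_1,d_2)$, since the Chern classes are determined by the lattice. Write $n=n_L$, and apply Lemma \ref{lem2} to $E_\B$ and $M=L$.

\medskip
{\it Step 1. The arrangement $\B$ defines a map with fixed critical points.}
Let $(g,h)$ be a nonzero admissible pair for $\B$ of least degree $\rho$. By \eqref{split},
$$\rho=d_1-a-s\leq d_1-1.$$
Set $J=g_xh_y-g_yh_x$.

Suppose that $J=0$. Then $(g,h)$ is a form times a constant vector, and this vector is killed by at most one $u_i$. So $\rho\geq d-1-m_i$ for some $i$. But on every fibre, a nonzero constant vector killed by $u_i$, multiplied by $\prod_{j\neq i}u_j^{m_j}$, is admissible of degree $d-1-m_i$. This contradicts the freeness of the generic fibre.

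Hence $J\neq0$. Taking $u_i$ as a coordinate shows that $u_i^{m_i-1}$ divides $J$. Therefore
$$2d_1-4\leq d_1+d_2-n=\sum(m_i-1)\leq2\rho-2\leq2d_1-4,$$
where the first inequality is our hypothesis. Equality holds throughout. So $n=d_2-d_1+4\geq4$ and
\begin{equation}\label{eq}
a=1,\quad s=0,\quad\rho=d_1-1,\quad J=c\prod u_i^{m_i-1}\ \text{ with }c\neq0.
\end{equation}
If $\rho=1$, then all $m_i=1$. The pair $(x,y)$ is then admissible of degree $d_1-1$ on the generic fibre, which is impossible. Thus $\rho\geq2$.

The forms $g,h$ are coprime. Otherwise $(g,h)=v\cdot(g',h')$ with $v$ linear, and Euler's identity gives $J=\frac{\rho}{\rho-1}v^2J'$, where $J'$ is the Jacobian of $(g',h')$. The pair $(g',h')$ satisfies \eqref{adm} after at most one $m_i$ is lowered by one. So $J'$ is a nonzero form of degree $2\rho-4$ with a factor of degree at least $2\rho-3$, which is absurd.

Hence $F=(g:h)$ is a self-map of $L$ of degree $\rho\geq2$. By \eqref{adm} and \eqref{eq}, it fixes the $i$-th intersection point with local degree $m_i$, and it has no other critical points.

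\medskip
{\it Step 2. The extra syzygy survives until the points on $L$ move.}
Choose coordinates over $R$ such that $L:z=0$ and $u_i=x-p_i(t)y$, with $p_1,p_2,p_3$ constant. The $p_i(t)$ are not all constant, since otherwise $(g,h)$ would be admissible on the generic fibre. So for some $k\geq1$ we have
$$p_i(t)\equiv p_i(0)+t^k\dot p_i\pmod{t^{k+1}},$$
with the $\dot p_i$ not all zero.

Consider the arrangements formed by $L$ and the lines
$$x-p_{i(j)}(0)\,y+c_jz=0,\qquad c=(c_j)\in\C^{d-1}.$$
The concurrences prescribed by the lattice are linear equations in $c$, so they define a linear subspace $\Lambda$. Let $\Lambda^\circ\subset\Lambda$ be the affine open set where there are no other concurrences. It contains $\B$ and carries a family.

By \eqref{zieg}, all fibres of this family have the same restriction to $L$, namely
$$\OO_L(1-d_1)\oplus\OO_L(-d_2-1).$$
So $a+s=1$ for each of them. Since $a=0$ forces $s=0$, we get $a=1$, and \eqref{kos} shows that each fibre has a one-dimensional space of syzygies of degree $d_1-1$. As $\Lambda^\circ$ is integral, Grauert's theorem \cite[III.12.9]{H} applies. It shows that a nonzero syzygy $\theta$ of $\B$ of this degree extends to a neighbourhood of $\B$ in $\Lambda^\circ$.

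Modulo $t^k$ the $p_i(t)$ are constant, so our original family is induced by a morphism $\Spec(R/t^k)\to\Lambda^\circ$. By Lemma \ref{lem1}, $\theta$ lifts modulo $t^k$.

\medskip
{\it Step 3. The contradiction.}
Since $s=0$, the line $L$ misses the zeros of $\theta$. We may assume that $\theta|_L=(g,h)$. As $2k\geq k+1$, Theorem \ref{thmB} gives a lift $(G,H)$ of $(g,h)$ which is admissible modulo $t^{k+1}$. Modulo $t^k$, the equations \eqref{adm} have constant coefficients, and their solutions over $\C$ in degree $\rho$ are the multiples of $(g,h)$. After dividing by a unit we therefore have
$$(G,H)=(g,h)+t^k(\dot g,\dot h).$$
With $\epsilon=t^k$, the map $(G:H)$ is a deformation of $F$ as in Lemma \ref{lem3}. Hence all $\dot p_i$ vanish, contrary to the choice of $k$. \qed

\subsection{Proof of Theorem \ref{thmC}}

On the generic fibre, $\E(e-1)$ and $\E(e-2)$ are $\OO(-1)^2$ and $\OO(-2)^2$, which have no cohomology. So for $j=e-1,e-2$ we may define
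$$\mu(j)=\sum_i(-1)^{i+1}\len H^i(\PP^2_R,\E(j)).$$
Let $M\subset\PP^2_R$ be any line. The module $H^0(\E(e-1)|_M)$ is torsion and torsion free, hence zero. The module $N_M=H^1(\E(e-1)|_M)$ has finite length. The restriction sequence gives
$$\len N_M=\mu(e-1)-\mu(e-2).$$
Since $\E^\vee\cong\E(2e)$, we have $\E(e-1)^\vee\otimes\OO(-3)\cong\E(e-2)$. All the cohomology modules involved are torsion, so Serre duality over $R$ reads
$$H^i(\E(e-2))\cong{\rm Ext}^1_R\big(H^{3-i}(\E(e-1)),R\big).$$
Hence $\mu(e-2)=-\mu(e-1)$, and
\begin{equation}\label{twice}
\len N_M=2\mu(e-1).
\end{equation}
For a line $L$ of the family, \eqref{zieg} presents $N_L$ as the cokernel of the square matrix with determinant $\Delta_L$. So $\ord\Delta_L=2\mu(e-1)$, which is even and independent of $L$.

For the lower bound, assume that $a>0$. Replacing $R$ by $R[X]_{(t)}$ does not change lengths and makes the residue field infinite. We can then choose $M$ disjoint from the zeros of the minimal syzygy $\theta$ of the special fibre. By \eqref{split}, the space $N_M/tN_M$ has dimension $a$, so
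$$N_M\cong\bigoplus_{i=1}^aR/(t^{\nu_i}),\qquad\nu_i\geq1.$$
The sections of $\E(e-1)|_M$ modulo $t^k$ are identified with the elements of $N_M$ killed by $t^k$. Under this identification, reduction from $t^2$ to $t$ is multiplication by $t$. Every section modulo $t$ is a polynomial multiple of $\theta|_M$, so it lifts modulo $t^2$ by Theorem \ref{thmB}. Hence all $\nu_i\geq2$, and \eqref{twice} gives $\ord\Delta_L\geq2a$.

Over a normal domain, apply this at each prime of height one. By Lemmas \ref{lem1} and \ref{lem2}, the zero set of $\Delta_L$ is the non-free locus. \qed

\subsection{Proof of Theorem \ref{thmD}}

If $d_1=d_2$, the non-free locus is the zero set of the nonzero element $\Delta_L$. So (i) follows from Krull's principal ideal theorem.

For (ii) we may assume that $d_1<d_2$. Localize $R$ at the generic point of $Y$, so that only the closed fibre is non-free. The module $H^0(\E(d_1))$ has rank one. It is the kernel of a map between finite free $R$-modules, so it is reflexive. Since $R$ is factorial, it is free. Let $\sigma$ be a generator.

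On a free fibre, $H^1$ vanishes. By cohomology and base change, $\sigma$ restricts there to a nonzero section of $\OO\oplus\OO(d_1-d_2)$, which has no zeros. So the zero locus of $\sigma$ lies in the closed fibre. It is not empty, since otherwise the bundle on that fibre would be an extension of line bundles, and would split. Each component of this locus has codimension at most two in $\PP^2_R$, because $\E$ has rank two. Each has codimension at least $\dim R$, because it lies in the closed fibre. Hence $\dim R\leq2$. \qed

\subsection{Proof of Corollary \ref{corE}}

The non-free locus is not empty, so by Theorem \ref{thmD} it contains a prime $\mathfrak q$ of height one. If $p\in\mathfrak q$, then $\mathfrak q$ is minimal over $pR$, and its fibre is free by assumption. So the non-free fibre at $\mathfrak q$ has characteristic zero, as does the free generic fibre. Each is defined over a finitely generated field, which embeds in $\C$, and freeness is unaffected by field extension. The last claim follows from \cite[Corollary 1.2]{AS}, which proves Terao's Conjecture for at most 20 complex lines. \qed

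\section{Ziegler's multiarrangement}

Take the four points $x=0$, $y=0$, $x=y$ and $x=\lambda y$, with multiplicities $(m,m,1,1)$ for some $m\geq3$. Here $e=m+1$. The case $m=3$ is Ziegler's example in \cite{Z1}. An admissible pair of degree $m$ has the form $(\alpha x^m,\beta y^m)$ with $\alpha=\beta$ and $\alpha\lambda^m=\beta\lambda$. Hence
$$\Delta_L=\lambda^m-\lambda.$$
At a root $\lambda\neq0,1$, the map $F$ of Section 2 is $\xi\mapsto\xi^m$.

A natural attempt to disprove Terao's Conjecture is to extend this multiarrangement to a family of free line arrangements, and then let $\lambda$ tend to such a root. Free extensions do exist. Let $A=\{0,1,\lambda,\dots,\lambda^{m-2}\}$ and consider
$$\A_\lambda:\ z(x-y)(x-\lambda y)\prod_{c\in A}(x-cz)(y-cz)=0.$$
The number $c_2(E_{\A_\lambda})$ is the sum of ${\rm mult}_p-1$ over the intersection points $p$ outside $z=0$. For general $\lambda$ it equals $m^2+m+(m+1)=e^2$. So $\A_\lambda$ is free with exponents $(e,e)$ by Lemma \ref{lem2}. When $\lambda$ becomes a primitive $(m-1)$-th root of unity, the lines
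$$x=z,\qquad y=\lambda^{m-2}z,\qquad x=\lambda y$$
become concurrent, and the lattice changes.

Our results show that this is not an accident of the chosen extension. The roots of $\Delta_L$ are simple, so Theorem \ref{thmC} forces a degeneration in every free extension parametrized by $\lambda$. Theorem \ref{thmA} shows that a base ramified over the $\lambda$-line does not help either. The latter conclusion holds for four points with arbitrary multiplicities.

\section{Nine lines over the Eisenstein integers}

The bound $2a$ in Theorem \ref{thmC} is attained in mixed characteristic. Let $\omega$ be a primitive cube root of unity and let $R=\Z[\omega]_{(1-\omega)}$. Ziegler's example \cite[Example 4.1]{Z2}, recalled in \cite{Ts}, is a family over $R$ with the lattice of the dual Hesse arrangement. Its generic fibre is free with exponents $(4,4)$. Its special fibre is defined over $\mathbb F_3$ and has the syzygy $(x^3,y^3,z^3)$, so it is not free.

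Each line carries four triple points, which we place at $\xi=0,\infty,1,\lambda$. Here $\lambda$ and $1-\lambda$ are units of $R$. The conditions at the first two points say that an admissible pair of degree three has the form
$$g=g_2\xi^2+g_3\xi^3,\qquad h=h_0+h_1\xi.$$
The remaining conditions say that $g-ch$ has a double root at $c$, for $c=1$ and $c=\lambda$. Hence
$$\Delta_L=\det\begin{pmatrix}
1&1&-1&-1\\
2&3&0&-1\\
\lambda^2&\lambda^3&-\lambda&-\lambda^2\\
2\lambda&3\lambda^2&0&-\lambda
\end{pmatrix}=\pm3\lambda^2(\lambda-1)^2.$$
Since $3=-\omega^2(1-\omega)^2$, we get $\ord\Delta_L=2$ and $a=1$. Thus the ramification of the prime 3 in this example is forced by Theorem \ref{thmC}. Moreover $n_L=4=d_2-d_1+4$, so Theorem \ref{thmA} has no analogue in mixed characteristic.

\end{document}
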